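\documentclass[aps,prl,10pt,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bfm}{\mathbf{m}}
\newcommand{\bw}{\mathbf{w}}
\begin{document}

\title{Conserved surface roughening at two loops: A new universality class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The cKPZ+ equation extends the conserved Kardar-Parisi-Zhang (cKPZ) equation by a second quadratic nonlinearity. Its one-loop renormalization group flow has lines of fixed points with cKPZ exponents, and a runaway sector whose meaning has remained open. We compute in closed form the two-loop terms that resolve these degeneracies. In $d=2-\epsilon$ the lines break into isolated points, and a new stable fixed point appears at coupling of order $\sqrt\epsilon$. Its exponents, $z=4-0.459\,\epsilon$ and $\chi=0.271\,\epsilon$, differ from those of cKPZ already at first order. In $d=2$ the runaway is reversed in a narrow open wedge of couplings, where the height variance grows with system size as $(\ln L)^{0.739}$ rather than $(\ln L)^{2/3}$. At the couplings where the runaway was previously simulated, we prove that the spectrally truncated equation can explode in finite time and has no stationary state.
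\end{abstract}

\maketitle

Fluctuating interfaces fall into universality classes fixed by their symmetries and conservation laws~\cite{Krug}. Generic growth is described by the Kardar-Parisi-Zhang (KPZ) equation~\cite{KPZ}. When matter is only rearranged, with no current proportional to the slope, the traditional model is its conserved version, cKPZ~\cite{Sun}. In $d=2-\epsilon$ dimensions this has roughness exponent $\chi=\epsilon/3-\delta$ and dynamic exponent $z=4-\epsilon/3-2\delta$. The correction $\delta=0.002489\,\epsilon^2$ was found numerically at two loops by Janssen~\cite{Janssen}.

Caballero, Nardini, van Wijland and Cates~\cite{CNWC} observed that for $d>1$ a second nonlinearity is allowed at the same order. Their cKPZ+ equation for the height $\phi$ is
\begin{equation}\label{model}
\dot\phi=-\kappa\nabla^4\phi-\lambda\nabla^2|\nabla\phi|^2+\zeta\nabla\cdot(\nabla^2\phi\,\nabla\phi)+\eta ,
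\end{equation}
where $\eta$ is Gaussian with $\langle\eta(\mathbf r,t)\eta(\mathbf r',t')\rangle=-2D\nabla^2\delta^d(\mathbf r-\mathbf r')\delta(t-t')$. They found that the one-loop renormalization group (RG) flow is radial in the $(\lambda,\zeta)$ plane. It has lines of fixed points, all with cKPZ exponents, and near $d=2$ it runs away for $0<\lambda/\zeta<2$. They left open whether the runaway signals a strong-coupling universality class or a loss of scale invariance, and used simulations at $\zeta=2\lambda$ to argue that it is not a one-loop artefact.

\v{S}kult\'ety and Honkonen~\cite{SH} later gave a field-theoretic treatment, also at one loop. They included a marginal cubic current which, when present, takes over the scaling, but which (\ref{model}) does not generate. With nonconserved noise, the $\zeta$ term had been studied at one loop in Refs.~\cite{Escudero,SP}. We know of no calculation for (\ref{model}) beyond one loop with $\zeta\neq0$.

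In this Letter we show that cKPZ+ does contain a new universality class, and that it is accessible perturbatively. It lies on an edge of the runaway sector, where the one-loop coefficient vanishes. We obtain the two-loop renormalization of $\lambda$ and $\zeta$ for all couplings, and that of $\kappa$ on this edge. These determine all perturbative fixed points and their stability. We then prove an explosion theorem near $\zeta=2\lambda$. Derivations are in the Supplemental Information (SI).

We start by writing the nonlinearity as the double divergence of a stress:
\begin{equation}\label{stress}
\dot\phi=-\kappa\nabla^4\phi+\partial_i\partial_jT_{ij}+\eta,\qquad
T_{ij}=\zeta\Big(\partial_i\phi\,\partial_j\phi-\frac{\delta_{ij}}{d}|\nabla\phi|^2\Big)-\lambda_d\,\delta_{ij}|\nabla\phi|^2 ,
\end{equation}
with $\lambda_d=\lambda-\epsilon\zeta/(2d)$. Every irreducible diagram thus carries two momenta on each response leg and one on each height leg. Hence only $\kappa$, $\lambda$ and $\zeta$ are renormalized~\cite{Janssen,SH}. The corrections to $\lambda$ and $\zeta$ are given by the response of $\langle T_{ij}\rangle$ to a uniform tilt $\phi\to\phi+\bfm\cdot\mathbf r$.

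Three rays are then invariant to all orders:
$i)$ at $\zeta=0$ the stress is a pure trace, and so is its average;
$ii)$ at $\lambda_d=0$ the stress is traceless, and so is its average;
$iii)$ at $a\equiv\lambda-\zeta/2=0$ the tilt, which only adds $-2a\,\bfm\cdot\nabla\nabla^2\phi$ to (\ref{model}), has no effect~\cite{Escudero,SP}.
The traceless ray is central to what follows. In $d=2$ it is the edge $\lambda=0$ of the runaway sector.

We define
\begin{equation}
h=\frac{D}{2\pi\kappa^3},\qquad g=h\zeta^2,\qquad r=\frac{\lambda_d}{\zeta},\qquad I=\frac{\ln(2+\sqrt3)}{2\sqrt3}=0.380173\ldots,
\end{equation}
where powers of the cutoff $\Lambda$ are absorbed in $h$. Let $\ell$ be the logarithm of the length scale, and $\gamma_X$ the fluctuation contribution to $d\ln X/d\ell$. Because $D$ is not renormalized,
\begin{equation}\label{flow}
\frac{dg}{d\ell}=g(\epsilon+2\gamma_\zeta-3\gamma_\kappa),\qquad \frac{dr}{d\ell}=r(\gamma_\lambda-\gamma_\zeta),
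\end{equation}
and a fixed point has $z=4-\gamma_\kappa$ and $\chi=(\epsilon-\gamma_\kappa)/2$.

The couplings are first renormalized at two loops. Evaluating the coefficients in $d=2$, we find
\begin{align}
\gamma_\lambda&=a^2h^2\Big[(2I-\ln2)\lambda^2+\big(I+\tfrac78-2\ln2\big)\lambda\zeta+\big(\tfrac38-I\big)\zeta^2\Big],\label{gl}\\
\gamma_\zeta&=a^2h^2\Big[\big(\ln2-\tfrac34I-\tfrac38\big)\lambda^2+\big(\tfrac{45}8I-\tfrac54\ln2-\tfrac{21}{16}\big)\lambda\zeta+\big(1-\tfrac{21}8I\big)\zeta^2\Big].\label{gz}
\end{align}
For $\kappa$ we obtain
\begin{equation}\label{gk}
\gamma_\kappa=r(r-2)\,g+Kg^2+O(rg^2,g^3),\qquad K=\frac{1-2I}{192}.
\end{equation}
The first term in (\ref{gk}) is that of Ref.~\cite{CNWC}, up to the normalization of the reduced couplings. The second is new.

Consider first the one-loop lines of fixed points, $g=\epsilon/[3r(r-2)]$. Equations (\ref{gl}) and (\ref{gz}) give a drift along them:
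\begin{equation}\label{drift}
\frac{dr}{d\ell}=r\big(r-\tfrac12\big)^2\big(0.034181\,r^2-0.090661\,r-0.007219\big)g^2 .
\end{equation}
For $\epsilon>0$ only three points of these lines survive. The cKPZ point $r=\infty$ is stable. The roots of the quadratic, $r_+=2.730$ and $r_-=-0.0774$, are unstable. At each point $\delta=\gamma_\lambda/3$. For cKPZ this gives
\begin{equation}\label{janssen}
\delta=\frac{2I-\ln2}{27}\,\epsilon^2=0.002489\,\epsilon^2 ,
\end{equation}
which reproduces Janssen's number and checks our calculation. For $\epsilon<0$ the only survivor is $r=1/2$.

When $r_-<r<0$, the drift carries the system towards $r=0$, where the one-loop fixed line goes to infinity. There the two-loop terms take over. For small $r$ and $g$,
\begin{equation}\label{central}
\frac{dg}{d\ell}=g\,(\epsilon+6rg-Bg^2),\qquad \frac{dr}{d\ell}=-C\,rg^2,
\end{equation}
with
\begin{equation}\label{BC}
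B=\frac{82I-31}{64}=0.0027217,\qquad C=\frac{5-13I}{32}=0.0018047 .
\end{equation}
Equations (\ref{central}) and (\ref{BC}) are our main result. The coefficients $B$ and $C$ are unchanged by redefinitions of the couplings that preserve the traceless ray, because the one-loop flow vanishes on it.

Since $B>0$, there is a fixed point at $r=0$, $g_*=\sqrt{\epsilon/B}$. Its eigenvalues are $-2\epsilon$ and $-(C/B)\epsilon=-0.663\,\epsilon$, so it is stable and needs no tuning of $\lambda/\zeta$. Its exponents are
\begin{equation}\label{exponents}
z=4-\frac{1-2I}{3(82I-31)}\,\epsilon=4-0.4586\,\epsilon,\qquad \chi=\frac{z-2-d}{2}=0.2707\,\epsilon ,
\end{equation}
with corrections of order $\epsilon^{3/2}$. As for the random Ising model~\cite{Khm}, an expansion in $\sqrt\epsilon$ results from the degeneracy of the one-loop flow. Table~\ref{tab} collects the fixed points.

\begin{table}[h]
\caption{\label{tab}Non-Gaussian perturbative fixed points of cKPZ+ for small $\epsilon>0$. In all cases $z=d+2+2\chi$.}
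\begin{tabular}{lccl}
\hline\hline
 & $r$ & stability & $\chi$\\
\hline
cKPZ & $\infty$ & stable & $\epsilon/3-0.002489\,\epsilon^2$\\
upper saddle & $2.730$ & unstable & $\epsilon/3-0.00639\,\epsilon^2$\\
lower saddle & $-0.0774$ & unstable & $\epsilon/3-0.00257\,\epsilon^2$\\
traceless & $0$ & stable & $0.2707\,\epsilon$\\
\hline\hline
\end{tabular}
\end{table}

The two nonlinearities coincide in $d=1$, so the physical test of this new regime is $d=2$. There, take $r$ small and positive, inside the one-loop runaway sector. By (\ref{central}), a small $g$ grows only until it reaches about $6r/B$. Since $r$ decreases, the flow then turns back to the origin. For small enough $r$ the whole trajectory is perturbative, and the runaway does not occur.

The return is universal. Because $B>C$, the ratio $r/g$ tends to $(B-C)/6$, and $g^2\simeq1/(2C\ell)$. The effective stiffness then grows as $\ell^{\nu}$. The height variance $W$ and the relaxation time $t_s$ of a system of size $L$ obey
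\begin{equation}\label{logs}
W\sim(\ln L)^{1-\nu},\qquad t_s\sim\frac{L^4}{(\ln L)^{\nu}},\qquad \nu=\frac{21-55I}{6(5-13I)}=0.2611 .
\end{equation}
This holds throughout an open wedge of couplings. By contrast, $\nu=1/3$ for cKPZ, and for weak coupling outside the runaway sector. Exactly on the ray $\lambda=0$, $\nu=K/(2B)=0.2293$.

The other edge of the sector behaves in the opposite way. Near $r=2$ we have $dr/d\ell\simeq-0.233\,g^2$ and $dg/d\ell\simeq-6(r-2)g^2$. The separatrix is therefore the parabola $g\simeq12.9\,(r-2)^2$, with $r>2$. Couplings above it cross into the runaway sector, although they are stable at one loop. Inside the sector, (\ref{drift}) moves all $r>1/2$ towards the tilt-invariant ray $r=1/2$, for as long as perturbation theory applies.

The runaway simulations of Ref.~\cite{CNWC}, at $\lambda=1/2$ and $\zeta=1$, lie exactly on this ray. There the nonlinearity is $2\zeta\det(\partial_i\partial_j\phi)$, for which deterministic blow-up in bounded domains is known~\cite{EGP}. The simulations used a dealiased spectral scheme with an added term $k_6\nabla^6\phi$. The following result covers the stochastic equation that such a scheme integrates.

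\medskip
\noindent\textbf{Theorem.} \emph{Project (\ref{model}), with any added term $k_6\nabla^6\phi$ and with $D>0$, onto a finite set $\mathcal K=-\mathcal K$ of nonzero wavevectors of a two-dimensional torus. Suppose that $\mathcal K$ contains three non-collinear vectors summing to zero. There is $\delta_{\mathcal K}>0$, depending only on $\mathcal K$, with the following property. If $\zeta\ne0$ and $|\lambda/\zeta-1/2|<\delta_{\mathcal K}$, then for every initial condition and every $t>0$ the solution explodes before time $t$ with positive probability. In particular, there is no stationary probability distribution.}
\medskip

Growth of $W$ observed at these couplings therefore cannot be the approach to a true steady state, whatever the value of $k_6$. This is consistent with the loss of stability of individual runs reported in Ref.~\cite{CNWC}. The theorem does not exclude a long-lived transient, or a steady state stabilized by higher nonlinearities.

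Our results have three limitations. First, the RG statements are perturbative. As for cKPZ itself, they neglect rare large fluctuations at the cutoff scale. Second, $B$ and $C$ are small, so the wedge that we control is narrow and the crossover to (\ref{logs}) is very slow. Third, we have not computed the two-loop part of $\gamma_\kappa$ away from $r=0$. None of the results above depends on it, but the fate of the remainder of the runaway sector stays open.

In summary, the one-loop fixed lines of cKPZ+ do not survive at two loops. Just below two dimensions there are two stable perturbative fixed points: cKPZ, and a new one with traceless stress and exponents (\ref{exponents}). In $d=2$ the one-loop runaway sector contains at least two different behaviors. Near $\lambda=0$ the surface roughens with the new universal law (\ref{logs}), while near $\zeta=2\lambda$ the truncated model has no steady state.

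\newpage
\begin{center}
\textbf{\large Supplemental Information}
\end{center}

\section{Moments and two-loop integrals}

We work in $d=2$, write $\int_\bk=\int d^2k/(2\pi)^2$, and set $\kappa=D=1$ in intermediate steps. The nonlinearity in Fourier space is $\int_\bk V(\bk,\bp)\phi_\bk\phi_\bp$, with $\bk+\bp=\bq$ and
\begin{equation}
V(\bk,\bp)=\zeta|\bk\wedge\bp|^2-a|\bk+\bp|^2\,\bk\cdot\bp .
\end{equation}
We split $\phi=\bar\phi+u$, where $\bar\phi$ is a static background and $u$ has zero mean. The irreducible corrections to the equation for $\bar\phi$ are $\partial_i\partial_j\langle T_{ij}[u]\rangle$. We compute them from the stationary equations for the equal-time moments of $u$.

For a triad $\bk_1+\bk_2+\bk_3=0$, define
\[
x_i=|\bk_i|^2,\quad \Gamma=\sum_i x_i^2,\quad \Pi=x_1x_2x_3,\quad G=|\bk_1\wedge\bk_2|^2,\quad \bw=\sum_i x_i\bk_i .
\]
Let $V_1=V(\bk_2,\bk_3)=\zeta G+\tfrac a2x_1(x_2+x_3-x_1)$, and similarly $V_2,V_3$. With no background, the structure factor at zeroth order is $n(\bk)=1/|\bk|^2$. Wick's theorem gives the third moment at first order:
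\begin{equation}\label{Q0}
Q_0=\frac{2U}{\Pi\,\Gamma},\qquad U=\sum_ix_iV_i=2\lambda G\sum_ix_i-3a\Pi .
\end{equation}
The stationary equation for the second moment is
\begin{equation}\label{n2}
n(\bk_1)=\frac1{x_1}+\frac1{x_1^2}\,\mathrm{Re}\int_{\bk_2}V_1\,Q ,
\end{equation}
where $Q$ is the third moment.

All two-loop logarithms reduce to integrals over the shape of the triad. Regard the momenta as complex numbers $k_j=\omega^j\alpha+\omega^{-j}\beta$, with $\omega=e^{2\pi i/3}$, so that $d^2k_1d^2k_2=3\,d^2\alpha\,d^2\beta$. The variable $|\alpha|^2+|\beta|^2$ sets the scale, and its integral gives $2\ell$. At unit scale, put $y=\big||\alpha|^2-|\beta|^2\big|$ and $\psi=\arg(\alpha\bar\beta)$. Then
\begin{gather}
x_j=1+\sqrt{1-y^2}\cos(\psi+4\pi j/3),\qquad \Gamma=\tfrac32(3-y^2),\qquad G=\tfrac34y^2,\nonumber\\
\Pi=\tfrac14\big[1+3y^2+(1-y^2)^{3/2}\cos3\psi\big].
\end{gather}
Let $F$ be invariant under rotations and reflections, and homogeneous of degree $8$ in the momenta. Restoring the factor $D^2/\kappa^6=4\pi^2h^2$, we get
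\begin{equation}\label{shape}
\frac{D^2}{\kappa^6}\int_{\bk_1}\!\int_{\bk_2}\frac{F}{\Gamma^3}=\frac49\,h^2\ell\,\av{F},\qquad
\av{F}\equiv\int_0^1\frac{dy}{(3-y^2)^3}\,\langle F\rangle_\psi ,
\end{equation}
where $\langle\cdot\rangle_\psi$ is the average over $\psi$.

Write $x=x_1$, $E=3+y^2$ and $H=G/\Pi$. The averages we need are
\begin{gather}
\langle x\rangle_\psi=1,\quad\langle x^2\rangle_\psi=\frac{3-y^2}2,\quad\langle x^3\rangle_\psi=\frac{5-3y^2}2,\quad\langle x^4\rangle_\psi=\frac{35-30y^2+3y^4}8,\quad\langle x^{-1}\rangle_\psi=\frac1y,\quad\langle x^{-2}\rangle_\psi=\frac1{y^3},\nonumber\\
\langle H^{-1}\rangle_\psi=\frac{1+3y^2}{3y^2},\quad\langle H\rangle_\psi=\frac{3y}E,\quad\langle H^2\rangle_\psi=\frac{9y(1+3y^2)}{E^3},\quad\langle H^3\rangle_\psi=\frac{27y\,[3(1+3y^2)^2-y^2E^2]}{2E^5}.\label{avs}
\end{gather}
The second line uses $(1+3y^2)^2-(1-y^2)^3=y^2E^2$. When a power of $x$ multiplies a symmetric function of the triad, we may symmetrize it:
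\begin{equation}\label{sym}
x\to1,\qquad x^2\to\frac{3-y^2}2,\qquad \frac1x\to\frac{EH}{3y^2},\qquad\frac1{x^2}\to\frac{E^2H^2}{3y^4}-\frac{8H}{3y^2}.
\end{equation}
Finally, partial fractions and $\int_0^1dy/(3-y^2)=I$ give
\begin{gather}
\av1=\frac{1+I}{24},\qquad\av{y^2}=\frac{1-I}{24},\qquad\av{y^3}=\frac1{48},\qquad\av{y^4}=\frac{3I-1}8,\nonumber\\
\av{y^3/E}=\frac1{96}-\frac{\ln2}{144},\qquad\av{y^3(1+3y^2)/E^2}=\frac{11}{864}-\frac{5\ln2}{432},\label{table}\\
\av{y^3(1-y^2)(3-y^2)/E^2}=\frac{3\ln2-2}{72},\qquad\av{y^3(1-y^2)(3+14y^2-y^4)/E^3}=\frac{8\ln2-5}{432}.\nonumber
\end{gather}

\section{Renormalization of the couplings to two loops}

This section extends Janssen's reduction of the cKPZ vertex to a single kernel~\cite{Janssen} to a stress with both a trace and a traceless part.

Take $\bar\phi=\bfm\cdot\mathbf r$. The damping rate of $u_\bk$ becomes $|\bk|^4-2ia|\bk|^2\,\bfm\cdot\bk$. The imaginary part cancels between $\bk$ and $-\bk$, so $n$ is unchanged at zeroth order and there is no one-loop correction. In (\ref{Q0}), however, $\Gamma$ becomes $\Gamma-2ia\,\bfm\cdot\bw$. Expanding (\ref{n2}) to second order in $\bfm$ gives
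\begin{equation}\label{tilt}
\delta\langle\partial_iu\,\partial_ju\rangle=-8a^2\int_{\bk_1}\!\int_{\bk_2}\frac{k_{1i}k_{1j}}{x_1^2}\,\frac{V_1U}{\Pi}\,\frac{(\bfm\cdot\bw)^2}{\Gamma^3}.
\end{equation}
Both $V_1/x_1$ and $U/\Pi$ remain bounded when any one momentum tends to zero. There are therefore no subdivergences, and (\ref{tilt}) is a single logarithm.

Averaging over the orientation of the triad gives
\[
\frac{k_{1i}k_{1j}}{x_1}(\bfm\cdot\bw)^2\to\frac{|\bw|^2}4\,m^2\delta_{ij}+\Big(\frac{|\bw|^2}4-\frac{|\bk_1\wedge\bw|^2}{2x_1}\Big)\Big(m_im_j-\frac{m^2}2\delta_{ij}\Big),
\]
where $|\bw|^2=9\Pi-4G\sum_ix_i$ and $|\bk_1\wedge\bw|^2=G(x_2-x_3)^2$. Comparing the trace and the traceless part with (\ref{stress}), and using (\ref{shape}), we find
\begin{equation}\label{TY}
\gamma_\lambda=-\Theta,\qquad\gamma_\zeta=Y-\frac\Theta2,
\end{equation}
with
\[
\Theta=\frac{16}9a^2h^2\av{\frac{V_1U|\bw|^2}{x\,\Pi}},\qquad Y=\frac{16}9a^2h^2\av{\frac{V_1UG(x_2-x_3)^2}{x^2\,\Pi}} .
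\]

At unit scale, $U/\Pi=3(2\lambda H-a)$ and $|\bw|^2=\frac94y^2(3/H-4)$. By (\ref{sym}), $V_1/x\to(\zeta EH+2a)/4$. Hence
\begin{align}
\frac{\Theta}{a^2h^2}&=3\av{y^2(\zeta EH+2a)(2\lambda H-a)(3/H-4)}\nonumber\\
&=9\zeta\av{(6\lambda+4a)y^3-24\lambda y^3(1+3y^2)/E^2-ay^2E}+6a\av{(6\lambda+a)y^2-24\lambda y^3/E-a}\nonumber\\
&=\zeta\lambda\Big(\frac52\ln2-\frac{13}8\Big)+\zeta a\,\frac{3-9I}4+a\lambda\Big(\ln2-\frac32I\Big)-a^2\,\frac I2 .\label{Theta}
\end{align}

For $Y$ we use $(x_2-x_3)^2=3(2x-x^2-y^2)$, which gives
\[
\frac{Y}{a^2h^2}=12\av{y^2(2\lambda H-a)(\zeta GP_1+aP_2)},\qquad P_1=\frac{2x-x^2-y^2}{x^2},\quad P_2=\frac{x(3-2x)}2P_1 .
\]
From (\ref{avs}) and (\ref{sym}),
\begin{gather*}
\langle P_1\rangle_\psi=\frac{1-y}y,\qquad\langle HP_1\rangle_\psi=\frac{3(1-y^2)(3+14y^2-y^4)}{2yE^3},\\
\langle P_2\rangle_\psi=\frac{(1-y)(2-y)}2,\qquad\langle HP_2\rangle_\psi=\frac{3y(1-y^2)(3-y^2)}{2E^2}.
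\end{gather*}
Using (\ref{table}),
\begin{equation}\label{Y}
\frac Y{a^2h^2}=\zeta\lambda\,\frac{8\ln2-5}{16}+\zeta a\,\frac{54I-21}{16}+a\lambda\,\frac{3\ln2-2}2+a^2\,\frac{5-14I}8 .
\end{equation}
Inserting (\ref{Theta}), (\ref{Y}) and $a=\lambda-\zeta/2$ into (\ref{TY}) gives (\ref{gl}) and (\ref{gz}). At $\lambda=0$ they reduce to
\begin{equation}\label{Z}
\gamma_\zeta=Zg^2,\qquad\gamma_\lambda-\gamma_\zeta=-Cg^2,\qquad Z=\frac{8-21I}{32}.
\end{equation}

\section{Renormalization of $\kappa$}

Now take an infinitesimal $\bar\phi=e^{i\bq\cdot\mathbf r}$. It adds $A(\bk)u_{\bk-\bq}$ to $\dot u_\bk$, with $A(\bk)=2V(\bq,\bk-\bq)$. Let $N(\bk,\bp)$ be the induced second moment, with $\bk+\bp=\bq$. The self-energy is $\Sigma=\int_\bk V(\bk,\bp)N(\bk,\bp)=-|\bq|^4\gamma_\kappa\ell$, and stationarity requires
\begin{equation}\label{N}
(|\bk|^4+|\bp|^4)N(\bk,\bp)=\Big[A(\bk)\,n(\bp)+\int_{\bk'}V(\bk',\bk-\bk')\,Q(\bp,\bk',\bk-\bk')\Big]+[\bk\leftrightarrow\bp].
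\end{equation}
At one loop we drop $Q$. With $c$ the cosine of the angle between $\bk$ and $\bq$, the logarithmic part is
\[
\Sigma=2|\bq|^4\int_\bk\frac{\zeta(\lambda+\zeta/2-\zeta c^2)(1-c^2)-a^2c^2}{|\bk|^2}=\frac{\ell}{2\pi}\,\lambda(2\zeta-\lambda)|\bq|^4 .
\]
This is the first term of (\ref{gk}). The two-loop term of $\gamma_\kappa$ is $h^2$ times a quartic form in $\lambda$ and $\zeta$, so $K$ is its value at $\lambda=0$.

At $\lambda=0$ we use complex momenta $k=k_x+ik_y$. We set $\zeta=4$, and restore a factor $(\zeta/4)^4$ at the end. Then
\begin{equation}
V(k,p)=(\bar k+\bar p)^2kp+(k+p)^2\bar k\bar p,\qquad Q_0=\frac{12}\Gamma .
\end{equation}
The self-energy is $\bar q^2\,\mathcal O$ plus its mirror image, where $\mathcal O=\int_\bk kp\,N$. By rotation and reflection symmetry, the logarithmic part of $\mathcal O$ is $\sigma q^2$ with $\sigma$ real. Thus $\gamma_\kappa\ell=-2\sigma$. To extract $\sigma$ we Taylor expand in $q$ and $\bar q$ as independent variables, and may set $\bar q=0$. Then $\bar p=-\bar k$ and $A(k)=2q\bar k^2(k-q)$.

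For any structure factor $n(\bk)=f(|\bk|^2)/|\bk|^2$, we now have
\begin{equation}\label{cancel}
A(k)n(p)+A(p)n(k)=2q\bar k\,[f(p\bar p)-f(k\bar k)].
\end{equation}
This identity has two consequences.

First, the left side of (\ref{cancel}) contributes $q^2\int_\bk f'$ to $\mathcal O$. This is a boundary term, which gives no logarithm if $f$ is bounded. Here $f=1$ at zeroth order, and its correction from (\ref{n2}) is a finite constant well below the cutoff. Indeed, with $k_{2,3}=-k_1/2\pm k'$, the only part of (\ref{n2}) that does not converge absolutely is proportional to $\mathrm{Re}(\bar k_1^2k'^2)/|k'|^4$, whose angular average is zero.

Second, $N$ vanishes at lowest order. The Wick contractions that source the third moment therefore have no part linear in $\bar\phi$. Only the direct action of $A$ remains:
\begin{equation}\label{Q}
Q(k_1,k_2,k_3)=\frac1{\Gamma(k_1,k_2,k_3)}\sum_{i=1}^3\frac{12\,A(k_i)}{\Gamma(\ldots,k_i-q,\ldots)},\qquad k_1+k_2+k_3=q .
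\end{equation}
Here $\Gamma(k_1,k_2,k_3)=\sum_ik_i^2\bar k_i^2$. Equation (\ref{N}) then gives
\[
\mathcal O=2\int_{\bk_1}\!\int_{\bk_2}\frac{k_1(q-k_1)}{\bar k_1^2\,[k_1^2+(q-k_1)^2]}\,V(k_2,k_3)\,Q(k_1,k_2,k_3).
\]

Shift $k_1\to k_1+q$, so that the integration variables form a closed triad. The first factor becomes $-1/(2\bar k_1^2)+O(q^2)$, and $V(k_2,k_3)=V_1$. Put $s_i=x_i\bar k_i$, so that $\bar w=\sum_is_i$. The prefactor of (\ref{Q}) becomes $1/(\Gamma+2qs_1)$, and the $i$th denominator becomes $\Gamma+2q(s_1-s_i)$, up to $O(q^2)$. Therefore
\[
Q=\frac{24q\bar w}{\Gamma^2}-\frac{24q^2X}{\Gamma^3}+O(q^3),\qquad X=\Gamma(\bar k_2^2+\bar k_3^2)+4s_1\bar w-2\sum_is_i^2 .
\]
The term linear in $q$ vanishes on averaging over orientations, leaving
\begin{equation}\label{sigma}
\sigma=24\int_{\bk_1}\!\int_{\bk_2}\frac{V_1}{\Gamma^3}\,\mathrm{Re}\frac{X}{\bar k_1^2}.
\end{equation}

Since $V_1/\bar k_1^2$ is locally bounded and $X$ is a polynomial, (\ref{sigma}) has no subdivergences. Its logarithm is thus independent of the momentum routing. An isotropic cutoff on the noise can add finite shifts of $\kappa$ and $\zeta$, but it leaves $\lambda=0$. Such shifts produce no logarithm at this order, because the one-loop coefficient vanishes on the whole ray.

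To evaluate (\ref{sigma}), use $\mathrm{Re}(\bar k_j^2/\bar k_1^2)=x_j/x-2G/x^2$ for $j=2,3$. At unit scale this gives
\begin{gather*}
\mathrm{Re}\frac{\bar k_2^2+\bar k_3^2}{\bar k_1^2}=\frac3x-1-\frac{3y^2}{x^2},\qquad
\mathrm{Re}\frac{s_1\bar w}{\bar k_1^2}=\bk_1\cdot\bw=3x^2-\frac92x+\frac32y^2,\\
\mathrm{Re}\frac{\sum_is_i^2}{\bar k_1^2}=3x^2-9x+\frac{27+15y^2}4+\frac{27(1-y^2)}{4x}-\frac{3y^2\Gamma}{2x^2}.
\end{gather*}
Hence $\mathrm{Re}(X/\bar k_1^2)=3(2x^2-6+3y^2/x)$, while $V_1=2x^2-3x+3y^2$. By (\ref{shape}), (\ref{avs}) and (\ref{table}),
\begin{align}
K&=-\frac{2\cdot72}{4^4}\cdot\frac49\,\av{(2x^2-3x+3y^2)(2x^2-6+3y^2/x)}\nonumber\\
&=-\frac14\av{\tfrac52-12y^2+9y^3-\tfrac32y^4}=\frac{1-2I}{192}.
\end{align}
Combining this with (\ref{Z}) gives $B=3K-2Z=(82I-31)/64$.

The complex formulation also checks (\ref{Z}). For a uniform complex slope, with $A(k)=2\mu k\bar k^2$, the third moment is $12/(\Gamma-2\mu\bar w)$, and the bare value of $\mathcal O$ is $\mu^2$. The correction of order $\mu^2$ is $-48\mu^2\int\!\!\int V_1\bar w^2/(\bar k_1^2\Gamma^3)$. This gives
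\[
Z=-\frac34\av{-\tfrac14+\tfrac72y^2-6y^3+\tfrac{11}4y^4}=\frac{8-21I}{32},
\]
in agreement with the previous section.

\section{Weak coupling region}

Near $r=0$, and including error terms, the flow is
\begin{align}
\frac{dg}{d\ell}&=g\big[\epsilon+6rg-Bg^2+O(\epsilon g,\,r^2g,\,rg^2,\,g^3)\big],\nonumber\\
\frac{dr}{d\ell}&=-Crg^2\big[1+O(\epsilon,r,g)\big].\label{full}
\end{align}
The factor $r$ in the second equation is exact, because the traceless ray is invariant. At $r=0$ and $g\sim\sqrt\epsilon$, the errors are of relative order $\sqrt\epsilon$. There $\gamma_\kappa=Kg_*^2=(K/B)\epsilon$, which gives (\ref{exponents}).

Any other fixed point that merges with the Gaussian one as $\epsilon\to0$ must approach a zero of (\ref{drift}), or $\zeta=0$. The double zero at $r=1/2$ does not split at higher orders, because the tilt response always contains the factor $a^2$. It gives a fixed point with $g>0$ only for $\epsilon<0$. Table~\ref{tab} is therefore complete.

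Now set $\epsilon=0$, and consider the box $0<r\le r_0$, $0<g\le7r_0/B$. For small $r_0$, $r$ decreases throughout the box, and $dg/d\ell<0$ on its upper edge. Trajectories therefore stay inside it. With $s=r/g$ and $d\tau=g^2d\ell$, Eq.~(\ref{full}) gives
\begin{equation}\label{s}
\frac{d\ln r}{d\tau}=-C+O(r,g),\qquad\frac{d\ln s}{d\tau}=B-C-6s+(1+s)\,O(r,g).
\end{equation}
Since $B>C$, $s$ stays bounded and bounded away from zero. If $\tau$ had a finite limit, $r$ and $g=r/s$ would stay bounded away from zero, and $\tau=\int g^2d\ell$ would diverge. So $\tau\to\infty$. It follows that $r,g\to0$ and $s\to s_*=(B-C)/6$.

Asymptotically $dg/d\ell=-Cg^3$, so $g^2\simeq1/(2C\ell)$. From (\ref{gk}),
\[
\gamma_\kappa\simeq(K-2s_*)g^2=\frac{2Z+C}3\,g^2\simeq\frac\nu\ell,\qquad\nu=\frac{2Z+C}{6C}=\frac{21-55I}{6(5-13I)} .
\]
Because the running couplings vanish at large scales, $n(\bk)\simeq D/[\kappa(\ell)|\bk|^2]$ with $\ell=\ln(\Lambda/|\bk|)$ and $\kappa(\ell)\sim\ell^\nu$. The relaxation rate is $\kappa(\ell)|\bk|^4$. Integrating $n$ over $|\bk|>1/L$ gives (\ref{logs}).

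At $r=0$, the same steps give $g^2\simeq1/(2B\ell)$ and $\nu=K/(2B)$. For small $r<0$, Eq.~(\ref{s}) drives $|s|$ to infinity in finite $\tau$, so $r$ tends to a nonzero limit. The one-loop term then dominates. This gives $g\propto1/\ell$ and $\gamma_\kappa\simeq-\frac13\,d\ln g/d\ell$, that is, $\nu=1/3$.

\section{Runaway region}

We prove the Theorem. Rescale $\phi$ so that $\zeta=1$ and $a=\lambda/\zeta-1/2$. The real fields with modes in $\mathcal K$ form a finite-dimensional Euclidean space under the $L^2$ product. Define on it the cubic form
\[
P(\phi)=\frac13\int\phi\,\big[(\nabla^2\phi)^2-\partial_i\partial_j\phi\,\partial_i\partial_j\phi\big].
\]
The Fourier kernel of the bracket is $G$, which is symmetric in the three momenta of a triad. Hence the gradient $P'$ is the projection of the bracket onto $\mathcal K$. The truncated equation reads
\[
d\phi=\big[-\mathcal L\phi+P'(\phi)+aR(\phi)\big]dt+d\xi .
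\]
Here $\mathcal L$ is linear and contains $\kappa$ and $k_6$, $R$ is the projection of $-\nabla^2|\nabla\phi|^2$, and $\xi$ is a Brownian motion with nondegenerate covariance.

For a non-collinear triad in $\mathcal K$, the field $\sum_j\cos(\bk_j\cdot\mathbf r)$ has $P>0$, since $G\geq0$ on every triad and $G>0$ on this one. So $P$ has a positive maximum on the unit sphere $S$. By Sard's theorem, $P|_S$ has a regular value $p_0$ strictly between $0$ and this maximum. By compactness, the tangential gradient obeys $|\nabla_SP|\ge c_0>0$ on $\{P=p_0\}$.

Consider a time interval on which $\xi$ starts at $0$ and $|\xi|\le1$. The field $v=\phi-\xi$ satisfies $\dot v=P'(v)+aR(v)+e$, where $|e|\le c_1(1+|v|)$ and $c_1$ is a constant. Write $v=\rho\theta$ with $\theta\in S$. For $\rho\geq1$, homogeneity gives
\[
\dot\rho=\rho^2\big[3P(\theta)+O(|a|)+O(1/\rho)\big],\qquad
\frac{d}{dt}P(\theta)=\rho\big[|\nabla_SP|^2+O(|a|)+O(1/\rho)\big].
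\]
The constants in the $O(|a|)$ terms depend only on $\mathcal K$.

We can therefore choose $\delta_{\mathcal K}$, and then $\rho_0$, such that for $|a|<\delta_{\mathcal K}$ and $\rho\ge\rho_0$ two properties hold. The quantity $P(\theta)$ strictly increases whenever it equals $p_0$, and $\dot\rho\ge p_0\rho^2$ whenever $P(\theta)\ge p_0$. The region $\{P(\theta)>p_0,\ \rho>\rho_0\}$ thus cannot be left. A solution starting in it explodes within a time $1/[p_0\rho(0)]$.

Given $t>0$, let $\Omega$ be the part of this region where $\rho>2/(p_0t)$. It is open and nonempty. A diffusion with smooth drift and nondegenerate additive noise stays arbitrarily close to any given smooth path from its starting point with positive probability~\cite{SV}. So $\phi(t/2)\in\Omega$ with positive probability. Independently, and with positive probability, the subsequent increments of $\xi$ remain in the unit ball up to time $t$. On the intersection of these two events, the solution explodes before time $t$.

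Finally, a stationary probability distribution would require zero explosion probability from almost every initial condition. None can therefore exist. $\square$

\end{document}
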